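# Lipschitz Regularity of Minimizers of the Hajłasz Energy

Claude

*Autonomous unpublished manuscript*

**Abstract.** We settle the interior regularity problem for real-valued minimizers of the Hajłasz $p$-energy. On every separable metric measure space, a minimizer with bounded data is locally Lipschitz, and its minimal Hajłasz gradient is locally Hölder continuous with exponent $1/2$. The constants depend neither on the space, nor on the measure, nor on $p$. If the measure is doubling, the same regularity holds for all data of finite energy. Both exponents are optimal. We also prove a Liouville theorem and a dimension-free Lipschitz estimate for vector-valued minimizers on subsets of Hilbert spaces.

**Contents.** 1. Introduction. 2. Preliminaries. 3. Chains and their profiles. 4. Lipschitz estimates. 5. Hölder continuity of the gradient. 6. Vector-valued minimizers. 7. Optimal regularity.

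## 1. Introduction

Hajłasz [7] based a theory of Sobolev spaces on a metric measure space $(X,d,\mu)$ on the inequality
$$|u(x)-u(y)|\le d(x,y)\,\big(g(x)+g(y)\big).\tag{1.1}$$
The associated energy is $\mathcal E_p(u)=\inf\int_X g^p\,d\mu$, where the infimum runs over all $g\ge0$ satisfying (1.1) outside a null set. Kilpeläinen, Kinnunen and Martio [8] studied zero boundary values in this setting. Gol'dshtein and Troyanov [4, 5] studied capacities and extremal functions in an axiomatic framework that includes it. Minimizers of $\mathcal E_p$ with prescribed values outside an open set are easily shown to exist. We ask how regular they are.

For the energy defined by upper gradients, the Dirichlet problem was solved by Shanmugalingam [14]. Kinnunen and Shanmugalingam [9] proved Hölder continuity of minimizers by De Giorgi's method, assuming that $\mu$ is doubling and supports a Poincaré inequality; see also [1]. Timoshin [15] extended the method to the axiomatic setting under additional hypotheses on the gradient. For fractional $p$-Laplace equations on doubling spaces, Hölder estimates were recently obtained by Schleef [12].

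The Hajłasz energy is not a double integral, and it lacks the locality used in [9]. Indeed, if $u$ takes two different constant values on two sets of positive measure, then $g$ cannot vanish on both. We know of no earlier continuity theorem for its minimizers, even on $\mathbb R^n$, beyond what the Sobolev embedding gives.

Our starting point is the following observation. Summing (1.1) along points $x_0,\dots,x_n$ produces the cost
$$\sum_{i=1}^n d(x_{i-1},x_i)\big(g(x_{i-1})+g(x_i)\big).$$
This is twice the symmetrized integral of Górka and Kurowski [6] along a piecewise constant curve, and twice the chain integral of Caputo and Cavallucci [2]. A vertex at which $g$ fails to be convex as a function of arc length can be deleted without increasing the cost. Hence only chains along which $g$ is convex matter, and interior estimates for convex functions of one variable become interior estimates for minimizers.

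Our main result, Theorem 7.5, shows in particular that a minimizer in $\Omega$ whose data have oscillation $\omega$ has a minimal gradient satisfying
$$g(x)\le \frac{\omega}{4\operatorname{dist}(x,X\setminus\Omega)},\qquad g\in C^{0,1/2}_{\rm loc}(\Omega).$$
No doubling condition, Poincaré inequality or connectedness is needed. The constant $1/4$ and the exponent $1/2$ are optimal.

Nothing similar holds for upper gradients. For $0<\alpha<p-1$, the measure $|t|^\alpha dt$ on $\mathbb R$ is doubling and supports a $p$-Poincaré inequality. Yet the $p$-harmonic function $\operatorname{sgn}(t)|t|^{1-\alpha/(p-1)}$ has an arbitrarily small Hölder exponent as $\alpha\to p-1$.

The paper is organized as follows. Section 2 contains the definitions and the existence of minimizers. Section 3 expresses minimality in terms of chains. Sections 4 and 5 contain the scalar estimates, and Section 6 treats systems. In Section 7 we give examples and collect the results. We do not consider boundary regularity or Harnack inequalities.

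## 2. Preliminaries

**Notation.** Throughout, $(X,d)$ is a separable metric space and $\mu$ is a measure on a $\sigma$-algebra containing the Borel sets. Balls are open. The set $\Omega\subset X$ is open, $\mu(X\setminus\Omega)>0$, and
$$\rho(x)=\operatorname{dist}(x,X\setminus\Omega).$$
We call $\mu$ doubling if $0<\mu(B(x,2r))\le C_\mu\,\mu(B(x,r))<\infty$ for all $x\in X$ and $r>0$.

**Definition 2.1 (Hajłasz pair).** Measurable functions $u\colon X\to\mathbb R^N$ and $g\colon X\to[0,\infty)$ form a *Hajłasz pair* if (1.1) holds for all $x,y$ in a measurable set $Z$ with null complement. We call $Z$ a *carrier*. It may always be reduced by a null set.

**Definition 2.2 (Minimizer).** Let $1<p<\infty$. A function $u$ is a *$p$-minimizer in $\Omega$* if $\mathcal E_p(u)<\infty$ and $\mathcal E_p(u)\le\mathcal E_p(v)$ for every measurable $v$ equal to $u$ a.e. in $X\setminus\Omega$.

**Lemma 2.3.** *Let $Z\subset X$ and $h\colon Z\to[0,\infty)$ be measurable. If $v\colon Z\to\mathbb R^N$ and $h$ satisfy (1.1) for all $x,y\in Z$, then $v$ is measurable.*

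*Proof.* The function $v$ is Lipschitz on each of the measurable sets $\{h\le n\}$. ∎

**Proposition 2.4 (Existence).** *Let $1<p<\infty$ and $\mathcal E_p(f)<\infty$. Among Hajłasz pairs $(u,g)$ with $u=f$ a.e. in $X\setminus\Omega$, the integral $\int g^p\,d\mu$ attains its minimum. The minimizing $g$ is unique.*

*Proof.* The admissible functions $g\in L^p(\mu)$ form a nonempty convex set. By uniform convexity it suffices to show that this set is closed.

Let $(u_n,g_n)$ be admissible, with $g_n\to g$ in $L^p$. After passing to a subsequence, choose a common carrier $Z$ on which $g_n\to g$ pointwise and such that $u_n=f$ on $Z\setminus\Omega$. Comparison with a fixed point of $Z\setminus\Omega$ shows that $(u_n(x))_n$ is bounded for each $x\in Z$. By Tychonoff's theorem, $(u_n)$ has a cluster point $u$ for pointwise convergence on $Z$. It satisfies (1.1) with $g$, and it is measurable by Lemma 2.3. ∎

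Taking $\Omega=\emptyset$, we recover the known fact that $\mathcal E_p(f)$ is attained by a unique *minimal gradient* $g_f$. Our estimates use only the following property.

**Definition 2.5 (Minimal pair).** A Hajłasz pair $(u,g)$ is *minimal in $\Omega$* if every Hajłasz pair $(v,h)$ such that $h\le g$ a.e. and $(v,h)=(u,g)$ a.e. in $X\setminus\Omega$ satisfies $h=g$ a.e.

**Remark 2.6.** If $u$ is a $p$-minimizer, then $(u,g_u)$ is minimal. So is any minimizing pair of finite energy for a functional $\int\Phi(x,g(x))\,d\mu$, where $\Phi\ge0$ is strictly increasing in its second variable. Minimality passes to open subsets.

If $\Omega$ is a ball of finite measure and $g\in L^p$, every competitor in Definition 2.5 satisfies $v-u\in L^p$, by comparison with a fixed point outside $\Omega$. Thus the local results also apply when competitors must belong to the inhomogeneous space $M^{1,p}(X)$.

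## 3. Chains and their profiles

In Sections 3–5, $(u,g)$ is a real-valued pair that is minimal in $\Omega$. We fix a carrier $Z$ and put $F=Z\setminus\Omega$.

**Definition 3.1 (Chain, cost, profile).** A *chain* is a finite sequence $\gamma=(x_0,\dots,x_n)$ in $Z$, where consecutive repetitions are deleted. The vertex $x_i$ has *parameter* $s_i=\sum_{j=1}^id(x_{j-1},x_j)$, and we write $\ell=s_n$.

Given $h\colon X\to[0,\infty)$, the *profile* of $\gamma$ is the function $\varphi\colon[0,\ell]\to[0,\infty)$ that is affine on each $[s_{i-1},s_i]$ and satisfies $\varphi(s_i)=h(x_i)$. The *cost* of $\gamma$ is
$$c_h(\gamma)=\sum_{i=1}^nd(x_{i-1},x_i)\big(h(x_{i-1})+h(x_i)\big)=2\int_0^\ell\varphi .$$
We write $d_h(x,y)$ for the infimum of the costs of chains from $x$ to $y$.

The function $d_h$ is a pseudometric on $Z$, and $d_h(x,y)\le d(x,y)(h(x)+h(y))$. By (1.1),
$$|u(x_0)-u(x_n)|\le c_g(\gamma).\tag{3.1}$$

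**Lemma 3.2 (Convexification).** *Every chain has a subchain with the same endpoints, no greater cost and a convex profile.*

*Proof.* Write $h_i=h(x_i)$. If the profile is not convex, some interior vertex satisfies
$$(a+b)h_i>bh_{i-1}+ah_{i+1},\qquad a=d(x_{i-1},x_i),\quad b=d(x_i,x_{i+1}).$$
Then
$$a(h_{i-1}+h_i)+b(h_i+h_{i+1})>(a+b)(h_{i-1}+h_{i+1})\ge d(x_{i-1},x_{i+1})(h_{i-1}+h_{i+1}).$$
So deleting $x_i$ lowers the cost. After finitely many deletions the profile is convex. ∎

The next proof applies McShane's extension formula [11] to $d_h$. Similar infima over chains are used in [2, 3].

**Proposition 3.3 (Obstructing chains).** *Let $0\le h\le g$ be measurable. Suppose that $A=\{h<g\}$ is contained in $\Omega$ and has positive measure. Then for every $\kappa>0$ there is a chain $\gamma=(x_0,\dots,x_n)$ with $x_0,x_n\in F$ such that:*

*(i) its profile with respect to $h$ is convex;*

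*(ii) $c_h(\gamma)<|u(x_0)-u(x_n)|$;*

*(iii) $c_h(\gamma)<d_h(x_0,x_n)+\kappa$;*

*(iv) some vertex belongs to $A$.*

We call such a chain *$\kappa$-obstructing*.

*Proof.* Suppose that $|u(z)-u(z')|\le d_h(z,z')$ for all $z,z'\in F$. Then
$$v(x)=\inf_{z\in F}\big(u(z)+d_h(z,x)\big),\qquad x\in Z,$$
is finite, equals $u$ on $F$, and is $1$-Lipschitz with respect to $d_h$. Extend $v$ by zero. By Lemma 2.3, $(v,h)$ is a Hajłasz pair, which contradicts minimality.

Hence $d_h(z,z')<|u(z)-u(z')|$ for some $z,z'\in F$. Choose a chain between these points satisfying (ii) and (iii), and apply Lemma 3.2. Property (iv) follows from (ii) and (3.1). ∎

**Lemma 3.4 (Detour).** *Let $h$ be nondecreasing along a chain $\gamma$ from $x$ to $y$, and put $D=d(x,y)$. Assume that $\gamma$ has only one step or that $h(y)\le2h(x)$. If $w\in Z$ satisfies $d(w,y)\le D/20$ and $h(w)\le h(y)/20$, then*
$$c_h(x,w,y)\le c_h(\gamma)-\tfrac16Dh(y).$$

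*Proof.* In both cases $c_h(\gamma)\ge\frac23D(h(x)+h(y))$. On the other hand,
$$c_h(x,w,y)\le D\big(\tfrac{21}{20}h(x)+\tfrac{21}{200}h(y)\big).$$
Since $h(x)\le h(y)$, the difference is at least $\big(\frac43-\frac{21}{20}-\frac{21}{200}\big)Dh(y)\ge\frac16Dh(y)$. ∎

## 4. Lipschitz estimates

By (1.1), an upper bound for $g$ is a Lipschitz bound for $u$.

### 4.1. Arbitrary measures

**Theorem 4.1.**

*(a) If $u$ has finite essential oscillation $\omega$ on $X\setminus\Omega$, then $g\le\omega/(4\rho)$ a.e. in $\Omega$.*

*(b) If $a,L\ge0$ and $|u(x)-u(y)|\le a+Ld(x,y)$ for all $x\in Z\cap\Omega$ and $y\in Z$, then $g\le L+a/\rho$ a.e. in $\Omega$.*

*Proof.* (a) Reduce $Z$ so that $u$ has oscillation $\omega$ on $F$. Put $h=\min\{g,\omega/(4\rho)\}$ in $\Omega$ and $h=g$ elsewhere. If the assertion fails, there is an obstructing chain with a vertex $x_i\in A$.

Let $r=\rho(x_i)$. The endpoints lie outside $\Omega$, so $[s_i-r,s_i+r]\subset[0,\ell]$. By convexity,
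$$c_h(\gamma)\ge2\int_{s_i-r}^{s_i+r}\varphi\ge4r\,\varphi(s_i)=\omega .$$
This contradicts (ii).

(b) Put $h=\min\{g,L+a/\rho\}$ in $\Omega$ and $h=g$ elsewhere, and suppose that there is an obstructing chain. Cut it at all interior vertices where $h<L$. By (ii), some piece $(x_j,\dots,x_m)$ has cost less than $|u(x_j)-u(x_m)|$. By (3.1), this piece contains a vertex $x_i\in A$.

Since $x_i\in\Omega$ and $h(x_i)\ge L$, we have $j<i<m$. Therefore every step of the piece has an endpoint where $h\ge L$.

By convexity, $\varphi\ge\varphi(s_i)$ on $[0,s_i]$ or on $[s_i,\ell]$. Reversing the chain if necessary, assume the former. Then $j=0$, and the cost of the piece is at least
$$2s_ih(x_i)+L(s_m-s_i)\ge2a+Ls_m\ge|u(x_0)-u(x_i)|+|u(x_i)-u(x_m)|.$$
This is a contradiction. ∎

**Corollary 4.2 (Liouville theorem).** *Let $(u,g)$ be minimal in every ball, and fix $o\in X$. Suppose that for every $\varepsilon>0$ there is $a_\varepsilon\ge0$ with $|u|\le a_\varepsilon+\varepsilon d(\cdot,o)$ a.e. Then $u$ is constant a.e.*

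*Proof.* If some ball has null complement, comparison with the pair $(0,0)$ gives $g=0$. Otherwise, Theorem 4.1(b) applied in $B(o,R)$ gives
$$g(x)\le\varepsilon+\frac{2a_\varepsilon+2\varepsilon R}{R-d(x,o)}\quad\text{for a.e. }x\in B(o,R).$$
Let $R\to\infty$ and then $\varepsilon\to0$ along sequences. ∎

### 4.2. Doubling measures

For $0<q<\infty$ put
$$T(o,R)=\sup_{r\ge R}\Big(\frac1{\mu(B(o,r))}\int_{B(o,r)}g^q\,d\mu\Big)^{1/q}.$$
This quantity is finite whenever $g\in L^q(\mu)$.

**Theorem 4.3.** *If $\mu$ is doubling and $B(o,2R)\subset\Omega$, then $g\le C\,T(o,R)$ a.e. in $B(o,R)$. The constant $C$ depends only on $C_\mu$ and $q$.*

*Proof.* We may assume that $0<T(o,R)<\infty$.

**Step 1.** Put $Q=\max\{q,\log_2C_\mu\}$ and $\theta=q/Q\le1$. Let $y\in X$, $r\ge R+d(y,o)$ and $0<\varepsilon\le1$. Then $B(y,\varepsilon r)\subset B(o,2r)\subset B(y,3r)$. By doubling, the mean of $g^q$ over $B(y,\varepsilon r)$ is at most $C\varepsilon^{-Q}T(o,R)^q$. Hence there is $w\in Z$ with
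$$d(w,y)<\varepsilon r,\qquad g(w)\le M_0\,\varepsilon^{-1/\theta},\tag{4.1}$$
where $M_0=C(C_\mu,q)\,T(o,R)$.

**Step 2.** Set
$$b=\frac{1-2^{-\theta}}6,\qquad \Lambda=20M_0\Big(\frac{20}b\Big)^{1/\theta},\qquad \kappa=\frac{b\Lambda R}6 .$$
Put $h=\min\{g,\Lambda\}$ in $B(o,R)$ and $h=g$ elsewhere. Suppose that $\mu(A)>0$, and take a $\kappa$-obstructing chain with a vertex $y_0\in A$.

By convexity, $h$ is nondecreasing along the chain in at least one direction from $y_0$. Follow that direction up to the first vertex $y_m\notin B(o,2R)$, and put $r=R+d(y_m,o)$. Then $r\ge R+d(y_i,o)$ for all $i\le m$, and
$$d(y_0,y_m)\ge d(y_m,o)-R\ge r/3.$$

Say that $y_i$ has *level* $k\ge0$ if $2^k\Lambda\le h(y_i)<2^{k+1}\Lambda$. Split $(y_0,\dots,y_m)$ into maximal runs of constant level and the single steps joining them. Give each piece the level of its last vertex. There are at most two pieces of each level, and
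$$\sum_{k\ge0}2b\,2^{-k\theta}r=r/3.$$
So some piece, of level $k$, has endpoints $x,y$ at distance $D\ge b2^{-k\theta}r$.

Apply (4.1) at its last vertex $y$ with $\varepsilon=b2^{-k\theta}/20$. We obtain $w$ with $d(w,y)\le D/20$ and $h(w)\le2^k\Lambda/20\le h(y)/20$. By Lemma 3.4, replacing the piece by $(x,w,y)$ lowers the cost by at least
$$\tfrac16\,b\,2^{k(1-\theta)}r\Lambda\ge\kappa.$$
This contradicts (iii). Thus $g\le\Lambda$ a.e. in $B(o,R)$. ∎

## 5. Hölder continuity of the gradient

**Theorem 5.1.** *Let $B(o,6R)\subset\Omega$, and assume one of the following.*

*(a) The function $u$ has finite essential oscillation $\omega$ on $X\setminus\Omega$. In this case put $M=\omega/(16R)$.*

*(b) The measure is doubling and $T(o,R)<\infty$. In this case put $M=C\,T(o,R)$, with $C=C(C_\mu,q)$ sufficiently large.*

*Then, for all $x,y\in B(o,R)$ outside a null set,*
$$|g(x)-g(y)|\le12M\sqrt{d(x,y)/R}.$$

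*Proof.* In case (a), reduce $Z$ so that $u$ has oscillation $\omega$ on $F$ and $g\le M$ on $Z\cap B(o,R)$. This is possible by Theorem 4.1(a).

In case (b), use Theorem 4.3 with radius $3R$ to arrange that $g\le M$ on $Z\cap B(o,3R)$. We also require $M\ge20\cdot80^{1/\theta}M_0$, with $M_0$ as in (4.1).

We may assume that $M>0$.

**Step 1.** *Let $h$ be as in Proposition 3.3 and let $\kappa\le MR/6$. If a $\kappa$-obstructing chain has a vertex in $B(o,R)$ with parameter $s$, then $\varphi\le M$ on $[s-R,s+R]$.*

Note that $[s-5R,s+5R]\subset[0,\ell]$. Let $|t-s|\le R$. In case (a), properties (i) and (ii) give
$$\omega>2\int_{t-4R}^{t+4R}\varphi\ge16R\,\varphi(t).$$

In case (b), consider a step whose parameter interval contains $t$. Let $x$ be its endpoint with parameter nearer to $s$, and let $y$ be the other endpoint. Then $x\in B(o,2R)$, so $h(x)\le M$. Suppose that $h(y)>M$. Then $y\notin B(o,3R)$, and
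$$D=d(x,y)\ge d(y,o)-2R\ge\tfrac14\big(R+d(y,o)\big)\ge R.$$
By (4.1) with $\varepsilon=1/80$, there is a point $w$ as in Lemma 3.4. The detour through $w$ saves at least $MR/6$, contradicting (iii). Hence $h(y)\le M$, and so $\varphi(t)\le M$.

**Step 2.** Fix $0<\delta\le R/6$. Put $\eta=M\sqrt{\delta/R}$ and
$$G(x)=\inf\{g(w):w\in Z,\ d(w,x)<\delta\}.$$
The function $G$ is upper semicontinuous, hence measurable. *We claim that $g\le G+12\eta$ a.e. in $B(o,R)$.*

Put $h=\min\{g,G+12\eta\}$ in $B(o,R)$ and $h=g$ elsewhere. If the claim fails, there is an $M\delta$-obstructing chain with a vertex $x\in A$, of parameter $s$. Since $h(x)=G(x)+12\eta$, we can choose $w\in Z$ with
$$d(w,x)<\delta,\qquad h(w)\le h(x)-11\eta.$$

By convexity and Step 1, the slopes of $\varphi$ on $[s-R/2,s+R/2]$ have absolute value at most $K=2M/R$. Put $\tau=\sqrt{\delta R}$. Then
$$\delta\le\tau<R/2,\qquad K\tau=2\eta,\qquad \tau\eta=M\delta.$$
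Let $y$ be the last vertex with parameter at most $s+\tau$, and write its parameter as $s+t$. Let $z$ be the next vertex and put $D=d(y,z)$. Then $0\le t\le\tau<t+D$, and
$$|\varphi-h(x)|\le2\eta\ \text{ on }[s,s+t],\qquad h(z)\le h(y)+KD.$$
The last inequality holds however long the step is, because $\varphi$ is affine on it.

The part of the chain from $x$ to $z$ costs at least $2t(h(x)-2\eta)+D(h(y)+h(z))$. Replace it by $(x,w,z)$, which costs at most
$$\delta\big(h(x)+h(w)\big)+(t+D+\delta)\big(h(w)+h(z)\big).$$
The change in cost is at most
$$\begin{aligned}
&\delta\big(h(x)+2h(w)+h(z)\big)+t\big(h(w)+h(z)-2h(x)+4\eta\big)+D\big(h(w)-h(y)\big)\\
&\qquad\le\delta(4M+KD)+t(-5\eta+KD)-9\eta D\\
&\qquad\le4M\delta-5\eta(t+D)\le-M\delta .
\end{aligned}$$
Here we used $K\delta\le2\eta$ and $Kt\le2\eta$. This contradicts (iii) and proves the claim.

**Step 3.** Remove from $Z$ the exceptional sets of Step 2 for all rational $\delta\in(0,R/6]$. For $x,y\in Z\cap B(o,R)$ and every such $\delta>d(x,y)$ we then have
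$$|g(x)-g(y)|\le12M\sqrt{\delta/R}.$$
Letting $\delta\downarrow d(x,y)$ proves the theorem when $d(x,y)<R/6$. For the remaining pairs it follows from $0\le g\le M$. ∎

## 6. Vector-valued minimizers

McShane's formula does not preserve the gradient for maps into Euclidean $\mathbb R^N$. We replace it by the convex hull argument from the standard proof of Kirszbraun's theorem [10], combined with a discrete form of Bernstein's method.

**Theorem 6.1.** *Let $X$ be a subset of a real Hilbert space, with the induced metric. Let $(u,g)$ be minimal in $\Omega$, where $u\colon X\to\mathbb R^N$ and $|u|\le\omega$ a.e. in $X\setminus\Omega$. Then*
$$g\le600\,\omega/\rho\quad\text{a.e. in }\Omega.$$

We first prove a lemma. In it, $\mathbb E$ denotes expectation on a finite probability space, and primes denote an independent copy.

**Lemma 6.2.** *Let $\xi$ be a random vector in a Hilbert space with $\sigma^2=\mathbb E|\xi|^2>0$. Let $\lambda,\beta$ be random variables with $0\le\lambda\le1+\beta\le2$. If*
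$$2\,\mathbb E\big[|\xi|^2(1+\lambda)^2\big]\le\mathbb E\big[|\xi-\xi'|^2(\lambda+\lambda')^2\big],\tag{6.1}$$
*then $|\mathbb E\xi|^2/\sigma^2\le6\,\mathbb E\beta+26\,\mathbb E\beta^2$.*

*Proof.* Put $a=\mathbb E\xi$, $n=\mathbb E[\lambda^2\xi]$ and $\bar\lambda=\sigma^{-2}\mathbb E[\lambda|\xi|^2]\in[0,2]$. Expanding (6.1) gives
$$2\,a\cdot n+2|\mathbb E[\lambda\xi]|^2\le\sigma^2\big(\mathbb E[\lambda^2-1]+2\bar\lambda\,\mathbb E[\lambda-1]\big).$$
By the Cauchy–Schwarz inequality,
$$|n-a|^2\le\sigma^2\,\mathbb E(\lambda^2-1)^2.$$
Using $|n+a|^2=|n-a|^2+4a\cdot n$ and $4(\lambda-1)\le\lambda^4-1$, we obtain
$$\sigma^{-2}|n+a|^2\le\mathbb E[\lambda^4-1]+4\bar\lambda\,\mathbb E[\lambda-1]\le(1+\bar\lambda)\,\mathbb E[\lambda^4-1].$$
In particular $\mathbb E[\lambda^4-1]\ge0$, so the right side is at most $3\,\mathbb E[\lambda^4-1]$.

Let $b=1+\beta$. Since $0\le\lambda\le b$ and $|\beta|\le1$,
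$$(\lambda^2-1)^2\le2(b^2-\lambda^2)^2+2(b^2-1)^2\le2(b^4-\lambda^4)+18\beta^2.$$
Now $4|a|^2\le2|n+a|^2+2|n-a|^2$ yields
$$4\sigma^{-2}|a|^2\le6\,\mathbb E[\lambda^4-1]+4\,\mathbb E[b^4-\lambda^4]+36\,\mathbb E\beta^2\le6\,\mathbb E[b^4-1]+36\,\mathbb E\beta^2.$$
It remains to use $b^4-1\le4\beta+11\beta^2$. ∎

*Proof of Theorem 6.1.* By scaling we may assume that $\omega=1$. Choose a carrier $Z$ with $|u|\le1$ on $F=Z\setminus\Omega$. Let $\mathbb B$ be the closed unit ball of $\mathbb R^N$.

**Step 1.** Fix a finite set $S\subset Z$. Consider the pairs $(v,k)$ on $S$ that satisfy (1.1) and
$$v(S)\subset\mathbb B,\qquad0\le k\le g,\qquad(v,k)=(u,g)\ \text{ on }S\cap F.$$
They form a compact set. It is nonempty, because we may compose $u$ with the nearest point projection onto $\mathbb B$. Choose such a pair minimizing $\sum_{x\in S}k(x)$.

For $x\in S\cap\Omega$ with $k(x)>0$, let $\mathcal N(x)$ be the set of $y\in S\setminus\{x\}$ for which
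$$|v(y)-v(x)|=|y-x|\,\big(k(x)+k(y)\big).$$
This set is nonempty, since otherwise $k(x)$ could be lowered.

Moreover, $v(x)$ belongs to the convex hull of $v(\mathcal N(x))$. If it did not, a small move of $v(x)$ towards its nearest point in that hull would make all the inequalities at $x$ strict, and $k(x)$ could again be lowered. Thus there is a random $y\in\mathcal N(x)$ with $\mathbb Ev(y)=v(x)$.

**Step 2.** *We show that $k(o)\le600/\rho(o)$ for every $o\in S\cap\Omega$.*

Translate and rescale so that $o=0$ and $\rho(o)=1$. Put $\psi(z)=1-|z|^2$ and $P(z)=400-|v(z)|^2$. Let $x$ maximize $k\psi/P$ over $S\cap B(0,1)\subset\Omega$. It suffices to prove that $K=k(x)\psi(x)\le500$, since then $k(o)\le400\cdot500/399<600$.

Suppose that $K>500$. With $y$ as in Step 1, put
$$\xi=\frac{y-x}{\psi(x)},\qquad\lambda=\frac{k(y)}{k(x)},\qquad\Delta=v(y)-v(x).$$
Then
$$|\Delta|=K|\xi|(1+\lambda),\qquad|\Delta-\Delta'|\le K|\xi-\xi'|(\lambda+\lambda').$$
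Since $\mathbb E\Delta=0$, we have $2\,\mathbb E|\Delta|^2=\mathbb E|\Delta-\Delta'|^2$, and (6.1) follows. Also $0<|\xi|\le2/K<1/250$.

Write $\psi(y)=(1-t)\psi(x)$ and $P(y)=(1-s)P(x)$, so that
$$t=2x\cdot\xi+\psi(x)|\xi|^2,\qquad s=\frac{|v(y)|^2-|v(x)|^2}{P(x)}.$$
We have $|t|\le3|\xi|<3/250$, so $y\in B(0,1)$. The choice of $x$ gives
$$\lambda\le\frac{1-s}{1-t}=:1+\beta.$$
Here $\beta=t-s+t\beta$ and $|\beta|\le2(|t|+|s|)\le1$. By Lemma 6.2,
$$\frac{|\mathbb E\xi|^2}{\sigma^2}\le\mathbb E\big[6t-6s+3t^2+29\beta^2\big]\le\mathbb E\big[6t-6s+235t^2+232s^2\big].$$

Let $V=\mathbb E|\Delta|^2$, so that $V\ge K^2\sigma^2$. We have
$$\mathbb Et\le2|\mathbb E\xi|+\sigma^2,\qquad\mathbb Et^2\le9\sigma^2,\qquad\mathbb Es=\frac V{P(x)},\qquad\mathbb Es^2\le\frac{4V}{P(x)^2}.$$
Consequently,
$$\Big(\frac6{P(x)}-\frac{928}{P(x)^2}\Big)V\le12|\mathbb E\xi|-\frac{|\mathbb E\xi|^2}{\sigma^2}+2121\sigma^2\le2157\sigma^2.$$
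As $399\le P(x)\le400$, the left side exceeds $0.009\,K^2\sigma^2>2250\sigma^2$. This is a contradiction.

**Step 3.** Put $h=\min\{g,600/\rho\}$ in $\Omega$ and $h=g$ elsewhere. For finite $S\subset Z$, consider the maps $v\in\mathbb B^Z$ that equal $u$ on $S\cap F$ and satisfy (1.1) with $h$ on $S$. They form a closed set, which is nonempty by Step 2. These sets have the finite intersection property.

By Tychonoff's theorem, some $v$ belongs to all of them. It is measurable by Lemma 2.3. Minimality now gives $h=g$ a.e. ∎

## 7. Optimal regularity

Let $1<p<\infty$. We construct examples by a calibration modelled on Beurling's criterion for extremal length.

**Lemma 7.1.** *Let $(u,g)$ be real-valued and satisfy (1.1) everywhere, with $g>0$. Let $\Gamma_\alpha\colon[-b,b]\to X$ be a measurable family of isometric embeddings, indexed by a finite measure space with measure $\nu$. Suppose that:*

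- *each $\Gamma_\alpha$ lies outside $\Omega$ near $\pm b$;*
- *each $g\circ\Gamma_\alpha$ is continuous, and $(u\circ\Gamma_\alpha)'=2\,g\circ\Gamma_\alpha$;*
- *$g^{p-1}\mu=\int(\Gamma_\alpha)_\#(dt)\,d\nu(\alpha)$ and $g\in L^p(\mu)$.*

*Then $u$ is a $p$-minimizer in $\Omega$ and $g=g_u$.*

*Proof.* Let $(v,h)$ be a Hajłasz pair with $h\in L^p$ and $v=u$ a.e. outside $\Omega$. For $\nu$-a.e. $\alpha$, its restriction to $\Gamma_\alpha$ is a Hajłasz pair on $[-b,b]$, both functions are integrable, and $v=u$ a.e. near the ends. Along such a segment,
$$\frac1\varepsilon\int_{b-\varepsilon}^bv-\frac1\varepsilon\int_{-b}^{-b+\varepsilon}v=\int_{-b}^{b-\varepsilon}\frac{v(t+\varepsilon)-v(t)}\varepsilon\,dt\le2\int_{-b}^bh .$$
As $\varepsilon\to0$, the left side tends to $2\int_{-b}^bg$. Integrating in $\alpha$ gives $\int g^p\,d\mu\le\int g^{p-1}h\,d\mu$. By Hölder's inequality, $\|g\|_p\le\|h\|_p$. ∎

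**Example 7.2 (The constant $1/4$).** Let $X=[-1-\varepsilon,1+\varepsilon]$ with Lebesgue measure, and let $\Omega=(-1,1)$. By Lemma 7.1, $u(t)=t$ is a $p$-minimizer with $g_u=1/2$. The bound of Theorem 4.1(a) at the origin is $(1+\varepsilon)/2$.

**Example 7.3 (The exponents).** Equip $X=[-2,2]^2$ with the $\ell^1$ metric, and let $\Omega=(-1,1)^2$. Put
$$g(t,y)=1+\max\{|t|,\sqrt{|y|}\},\qquad u(t,y)=2\int_0^tg(\tau,y)\,d\tau,\qquad d\mu=g^{1-p}\,dt\,dy.$$
The measure $\mu$ is comparable to Lebesgue measure.

Let $|y|\le|y'|$. Since $g$ is convex in $t$ and nondecreasing in $|y|$,
$$|u(t,y)-u(t',y)|\le|t-t'|\,\big(g(t,y)+g(t',y')\big).$$
Direct integration gives $|u(t',y)-u(t',y')|\le|y'|-|y|$. As $g\ge1$, inequality (1.1) follows.

Lemma 7.1, applied to the horizontal segments, shows that $u$ is a $p$-minimizer with $g_u=g$. Near the origin, $g$ is not Hölder continuous with any exponent greater than $1/2$. For $t>\sqrt{|y|}$ we have
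$$u(t,y)=2t+t^2+|y|,$$
so $u$ is not differentiable at any point of $(0,1)\times\{0\}$.

**Example 7.4 (Unbounded data without doubling).** Glue copies $I_n$ of $[-2,2]$, $n\ge1$, at their midpoints. Use the path metric, and let $\Omega$ be the unit ball about the common point. On $I_n$ put
$$g(t)=1+n|t|,\qquad u(t)=2t+nt|t|,\qquad d\mu=2^{-n}g^{1-p}\,dt.$$
On each segment, (1.1) follows from convexity of $g$. For points on different segments it follows from $|u(t)|=|t|(1+g(t))$ and $g\ge1$. By Lemma 7.1, $u$ is a $p$-minimizer. It is essentially unbounded in every neighbourhood of the common point.

We now collect the results. Continuity statements refer to representatives on $\Omega\cap\operatorname{supp}\mu$, obtained by extending from a carrier.

**Theorem 7.5.** *Let $1<p<\infty$ and let $u$ be a $p$-minimizer in $\Omega$.*

1. *If $u$ is real-valued and has finite essential oscillation $\omega$ on $X\setminus\Omega$, then*
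$$|u(x)-u(y)|\le\frac\omega4\Big(\frac1{\rho(x)}+\frac1{\rho(y)}\Big)d(x,y)\qquad\text{for }x,y\in\Omega\cap\operatorname{supp}\mu,$$
*and $g_u$ is locally Hölder continuous with exponent $1/2$.*
2. *If $u$ is real-valued and $\mu$ is doubling, then $u$ is locally Lipschitz and $g_u$ is locally Hölder continuous with exponent $1/2$, with no boundedness assumption on the data.*
3. *If $X$ embeds isometrically into a Hilbert space and $u\colon X\to\mathbb R^N$ is essentially bounded outside $\Omega$, then $u$ is locally Lipschitz and*
$$g_u\le600\,\|u\|_{L^\infty(X\setminus\Omega)}/\rho\quad\text{a.e. in }\Omega.$$

*For every $p$, the constant $1/4$ and the exponent $1/2$ are optimal, and $u$ need not be differentiable. If the data are unbounded and the measure is not doubling, $u$ need not be locally bounded.*

*Proof.* The pair $(u,g_u)$ is minimal by Remark 2.6. Part 1 follows from Theorems 4.1(a) and 5.1(a). Part 2 follows from Theorems 4.3 and 5.1(b) with $q=p$. Part 3 is Theorem 6.1. The last assertions are Examples 7.2–7.4. ∎

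**Remark 7.6 (Fractional energies).** For $0<s<1$, the energy of the fractional Hajłasz space $M^{s,p}$ is $\mathcal E_p$ for the metric $d^s$. Under the assumptions of part 1 or 2, its minimizers therefore belong to $C^{0,s}_{\rm loc}$, and their minimal gradients belong to $C^{0,s/2}_{\rm loc}$. Part 3 also applies on $\mathbb R^n$, because $(\mathbb R^n,|x-y|^s)$ embeds isometrically into a Hilbert space by Schoenberg's theorem [13].
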